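\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{Well-posedness, sharp relaxation and the BEC stability threshold for the quantum Boltzmann-Condensation system with finite mass and energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
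\maketitle

\begin{abstract}
We consider the kinetic system that couples a Bose-Einstein condensate to its cloud of phonons at very low temperature. Its well-posedness was known for radial data with a pointwise bound and six moments. We assume only finite mass and energy, and prove three results. (1) The Cauchy problem has a unique maximal solution. (2) When the condensate stays bounded below, the cloud converges to a Bose-Einstein distribution whose temperature depends on the direction. The rate is optimal, and it is exactly $t^{-2}$ for bounded radial data. (3) There is an exact threshold for the initial condensate mass. Above it the condensate is uniformly stable, and below it the condensate disappears in finite time. The threshold is less than eight times the mass of the equilibrium cloud, and eight cannot be replaced by a number smaller than one.
\end{abstract}

\tableofcontents

\section{Introduction}

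Below the critical temperature, a dilute Bose gas consists of a Bose-Einstein condensate (BEC) and a cloud of excitations, which exchange particles. The kinetic description of this exchange goes back to Kirkpatrick and Dorfman \cite{KD} and to Eckern \cite{Ec}. At very low temperature the excitations are phonons. Their energy is proportional to $|p|$, and they interact mainly by splitting in two or merging in pairs.

We study the space homogeneous model of this regime formulated by Alonso, Gamba and Tran \cite{AGT}. The density $f(t,p)\ge0$ of the excitations, $p\in\RR^3$, and the condensate mass $n_c(t)>0$ solve
\begin{equation}\label{sys}
\left\{\begin{aligned}
\partial_tf&=\frac{\kappa_0}{n_c}\,\cQ[f], & f(0)&=f_0,\\
\frac{\mathrm dn_c}{\mathrm dt}&=-\frac{\kappa_0}{n_c}\int_{\RR^3}\cQ[f]\dd p,\qquad & n_c(0)&=n_0,
\end{aligned}\right.
\end{equation}
where $\kappa_0>0$ is a constant and
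\begin{align*}
\cQ[f](p)&=\iint_{\RR^3\times\RR^3}\big[R(p,p_1,p_2)-R(p_1,p,p_2)-R(p_2,p_1,p)\big]\dd p_1\dd p_2,\\
R(p,p_1,p_2)&=|p||p_1||p_2|\,\delta(|p|-|p_1|-|p_2|)\,\delta(p-p_1-p_2)\\
&\qquad\times\big[f(p_1)f(p_2)(1+f(p))-(1+f(p_1))(1+f(p_2))f(p)\big].
\end{align*}

The main theorem of \cite{AGT} gives a unique global solution when $f_0$ is radial, $|p|^2f_0\in L^\infty$, $|p|^6f_0\in L^1$, and $n_0$ exceeds a quantity that grows with $\||p|^2f_0\|_{L^\infty}$ and with the second moment. That paper also proves the creation of exponential tails, but does not treat convergence to equilibrium.

Relaxation has been studied for linearized and for discrete versions of the model. Escobedo and Tran \cite{ET} found that the stationary states of the linearized kinetic equation depend on the direction of $p$. They proved convergence at rate $t^{-1/2}$ in a weighted $L^2$ space, under a condition at $p=0$. For a linearization of the coupled system, Escobedo \cite{Es} obtained rates and a necessary and sufficient condition for global existence. Discrete models are treated in \cite{CT}. Isotropic solutions of related condensate models are constructed in \cite{AN,CE}. The quadratic part of $\cQ$ alone gives the acoustic three-wave equation, in which energy escapes to infinity \cite{SoT}; see also \cite{StT}.

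In this paper the only assumption on the cloud is
\begin{equation}\label{data}
0\le f_0\in L^1\big(\RR^3,(1+|p|)\dd p\big).
\end{equation}
For a direction $\sigma\in\Sp$ define
\begin{equation}\label{equil}
E(\sigma)=\int_0^\infty x^3f_0(x\sigma)\dd x,\qquad
\theta(\sigma)=\Big(\frac{15E(\sigma)}{\pi^4}\Big)^{1/4},\qquad
f_\infty(x\sigma)=\frac1{e^{x/\theta(\sigma)}-1},
\end{equation}
with $f_\infty=0$ where $E=0$. The mass of this equilibrium is
\[
\cN_\infty=\int_{\RR^3}f_\infty\dd p=c_*\int_{\Sp}E^{3/4}\dd\sigma,\qquad c_*=2\zeta(3)(15/\pi^4)^{3/4}=0.5909\ldots
\]
We prove that \eqref{sys} has a unique maximal solution for every $n_0>0$ (Theorem \ref{thm:main}). There is a number $n_*(f_0)\le8\cN_\infty$ such that the condensate is uniformly stable if $n_0>n_*(f_0)$ and vanishes in finite time if $n_0<n_*(f_0)$. For radial data, the solution is global if and only if $n_0>n_*(f_0)$ (Theorem \ref{thm:bec}). In terms of the kinetic time $\tau=2\pi\kappa_0\int_0^tn_c^{-1}\dd s$, every solution satisfies
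\begin{equation}\label{rate3d}
\|f(t)-f_\infty\|_{L^1}\le C\int_{\RR^3}\frac{f_0(p)\dd p}{\big(1+\tau E(p/|p|)\,|p|\big)^2}
+C\int_{\Sp}\frac{E^{3/4}\dd\sigma}{(1+\tau E^{5/4})^2},
\end{equation}
with an absolute constant $C$ (Corollary \ref{cor:3d}). We also find the leading term of $f-f_\infty$ on each ray, which shows that the rate is optimal. We do not determine the best constant in the bound $n_*\le8\cN_\infty$, which we show to be at least $1$. The constant in \eqref{rate3d} comes from a compactness argument and is not explicit.

The sections are arranged as follows.
\begin{itemize}
\item[$\cdot$] Sections 2 and 3 reduce the collision operator to an operator on each ray from the origin, and establish the energy balance and the $H$-Theorem there.
\item[$\cdot$] Section 4 contains the \textit{a priori} estimates. The moment bounds follow \cite{AGT}. A new estimate, based on the test function $\min\{1,r^2/|p|^2\}$ with a moving radius $r$, replaces the $L^\infty$ bound of that paper.
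\item[$\cdot$] Section 5 solves the Cauchy problem by means of a Lipschitz estimate in the norm of mass and energy.
\item[$\cdot$] Section 6 treats relaxation. As in the work of Arkeryd \cite{Ar} and Mouhot \cite{Mo} on the classical Boltzmann equation, entropy brings the solution near equilibrium and a linear estimate in weighted $L^1$ gives the rate. Here there is no spectral gap. The linear estimate is proved in the Appendix.
\item[$\cdot$] Section 7 identifies the threshold for BEC stability and the long time behavior of $n_c$.
\end{itemize}

\section{Weak and strong forms along a ray}

Interacting momenta are collinear. We define $\cQ$ by the weak form in \cite[Proposition 2.1]{AGT}. With $f^\sigma(x)=f(x\sigma)$, it reads
\[
\int_{\RR^3}\cQ[f]\varphi\dd p=2\pi\int_{\Sp}\iint K\,J[f^\sigma]\,D\varphi^\sigma\dd x\dd y\dd\sigma ,
\]
where
\begin{gather*}
K=x^2y^2(x+y)^2,\qquad D\varphi=\varphi(x+y)-\varphi(x)-\varphi(y),\\
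J[f]=f(x)f(y)-f(x+y)\big(1+f(x)+f(y)\big).
\end{gather*}
Integrals in $x,y,z$ run over $(0,\infty)$ unless we say otherwise. On a ray we use the unknown $g=x^2f$ and write
\[
M_k=M_k\langle g\rangle=\int x^kg,\qquad N=M_0,\qquad E=M_1,\qquad \|g\|_k=\int(1+x^k)|g|\quad(k\ge1).
\]
The weighted $L^1$ space with norm $\|\cdot\|_k$ is $X_k$. Functions in $X_k$ are extended evenly to $\RR$, and $*$ is convolution on $\RR$. Set $a(x,y)=4xy+2(x-y)_+^2$ and
\begin{align*}
Ah(x)&=\int a(x,y)h(y)\dd y, & B(g,h)&=x^2\,g*h-g\,Ah-h\,Ag,\\
\Lambda g(x)&=2x^2\int(z-x)_+^2\,g(z)\dd z, & Lg&=\Lambda g-\tfrac1{30}x^5g,
\end{align*}
and finally $Q[g]=B(g,g)+Lg$. For a test function $\varphi$, put $\Phi=x^2\varphi$ and
\[
L^*\varphi(z)=-\int_0^zy^2(z-y)^2D\varphi(y,z-y)\dd y=2\int_0^z\Phi(y)(z-y)^2\dd y-\tfrac1{30}z^5\varphi(z).
\]
Let $\Delta\varphi(x,y)$ be the symmetric function which for $y\le x$ equals
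\begin{equation}\label{Delta}
\Delta\varphi(x,y)=\big[\Phi(x+y)+\Phi(x-y)-2\Phi(x)\big]-2y^2\varphi(x)-4xy\,\varphi(y).
\end{equation}

\begin{lemma}[Weak and strong forms]\label{lem:forms}
Whenever the individual terms are absolutely integrable,
\[
\int\varphi\,B(g,h)=\iint\Delta\varphi(x,y)\,g(x)h(y),\qquad\int\varphi\,Lg=\int g\,L^*\varphi,
\]
and $\int\varphi\,Q[x^2f]=\iint K\,J[f]\,D\varphi$. Hence $x^2\cQ[f](x\sigma)=2\pi\,Q[x^2f^\sigma](x)$.
\end{lemma}

\begin{proof}
The first two identities follow from Fubini's theorem, because
\[
\Delta\varphi(x,y)=\Phi(x+y)+\Phi(|x-y|)-a(x,y)\varphi(x)-a(y,x)\varphi(y).
\]
For the third, take $x+y$ as a variable in the terms of $J$ that contain $f(x+y)$. The linear term gives $\int gL^*\varphi$. The quadratic terms give
\[
2\iint_{y<x}g(x)g(y)\big[(x+y)^2D\varphi(x,y)-(x-y)^2D\varphi(x-y,y)\big],
\]
and the bracket equals \eqref{Delta}.
\end{proof}

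In particular $\Delta x=0$, $L^*x=0$, $\Delta1=-4xy$ and $L^*1=z^5/30$. The splitting into gain and loss is
\begin{equation}\label{gainloss}
Q[g]=x^2g*g+\Lambda g-\nu[g]\,g,\qquad
\nu[g]=2Ag+\frac{x^5}{30}=8Ex+4\int_0^x(x-y)^2g(y)\dd y+\frac{x^5}{30}.
\end{equation}
Since $|Ah|\le C(x+x^2)\|h\|_1$, each of the three terms of $B(g,h)$ has $X_k$ norm at most
\begin{equation}\label{bilinear}
C_k\big(\|g\|_{k+2}\|h\|_k+\|g\|_k\|h\|_{k+2}\big).
\end{equation}

Most of the paper concerns the \emph{ray equation}
\begin{equation}\label{ray}
\partial_tg=Q[g],\qquad g(0)=g_0 .
\end{equation}
Its time variable is the kinetic time, which we write as $\tau$ only when the coupled system is also in view. The equation is invariant under the scaling
\begin{equation}\label{scaling}
g(t,x)\mapsto\lambda^2g(\lambda^5t,x/\lambda),
\end{equation}
which multiplies $M_k$ by $\lambda^{k+3}$. We can therefore normalize a nonzero energy to $1$.

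\section{Conservation laws and entropy}

\begin{definition}\label{def:ray}
A \emph{solution} of \eqref{ray} on $[0,T)$ is a measurable $g\ge0$ such that $\|g(t)\|_1$ is locally bounded on $[0,T)$, $M_2$ is locally integrable on $[0,T)$, and $g(t)=g_0+\int_0^tQ[g]\dd s$ a.e., for each $t$. It is \emph{conservative} if $E$ is constant.
\end{definition}

The condition on $M_2$ says exactly that the gain term $\Lambda g$ is locally integrable. As for the classical Boltzmann equation \cite{Lu,MW}, a solution cannot lose energy. Let $\Pi_R=L^*(\min\{x,R\})$. This function vanishes on $(0,R)$, and it is nonnegative because $\min\{x,R\}$ is subadditive.

\begin{lemma}[Energy balance]\label{lem:energy}
Let $g$ be a solution and $t<T$. Then $M_5\in L^1(0,t)$, $Lg\in L^1(0,t;L^1)$ and $B(g,g)\in L^1(0,t;X_1)$. Moreover,
\begin{equation}\label{flux}
E(t)-E(s)=\lim_{R\to\infty}\int_s^t\!\!\int\Pi_R\,g\ \ge0,\qquad0\le s\le t .
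\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi=(1-x/R)_+$. The function $\Phi+2x^2$ is convex, so \eqref{Delta} gives $\Delta\varphi\ge-10xy$. Since $\varphi$ is nonnegative and nonincreasing, $L^*\varphi\ge0$. Also $L^*\varphi=z^5/30$ for $z\le R$. Thus
\[
\frac1{30}\int_0^t\!\!\int_0^Rx^5g\le N(t)+10\int_0^tE^2 .
\]
Letting $R\to\infty$ and using \eqref{bilinear} proves the integrability claims. We may now test with $\min\{x,R\}$. By dominated convergence, the contribution of $B$ tends to $\int_s^t\int xB(g,g)=0$.
\end{proof}

Let $\mathsf s(f)=(1+f)\log(1+f)-f\log f$, and define the entropy $S(g)=\int x^2\mathsf s(g/x^2)$. By strict concavity, for every $\theta>0$,
\[
0\le\mathsf s(f)\le xf/\theta-\log(1-e^{-x/\theta}),
\]
with equality on the right only for $f=(e^{x/\theta}-1)^{-1}$. Hence $S$ is finite on the positive cone of $X_1$, and it is continuous there by generalized dominated convergence. Among functions of energy $E>0$, its unique maximizer is
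\[
G(x)=\frac{x^2}{e^{x/\theta}-1},\qquad\theta=(15E/\pi^4)^{1/4}.
\]
We have $J[G/x^2]=0$, so $Q[G]=0$. The mass of $G$ is $c_*E^{3/4}$.

\begin{lemma}[$H$-Theorem]\label{lem:H}
Let $g\in C([0,\infty);X_1)\cap C^1((0,\infty);X_7)$ be a conservative solution with $E>0$. Then $S(g(t))$ is nondecreasing. If $S(g(1))=S(g_0)$, then $g_0=G$.
\end{lemma}

\begin{proof}
Let $f=g/x^2$ and write $J=P^+-P^-$, where
\[
P^+[f]=f(x)f(y)(1+f(x+y)),\qquad P^-[f]=f(x+y)(1+f(x))(1+f(y)).
\]
For $0<\varepsilon<1$ put $f_\varepsilon=f+\varepsilon e^{-x}$ and $\psi_\varepsilon=\mathsf s'(f_\varepsilon)=\log(1+1/f_\varepsilon)$. Then $0\le\psi_\varepsilon\le x+\log(2/\varepsilon)$, $D\psi_\varepsilon=\log(P^+[f_\varepsilon]/P^-[f_\varepsilon])$, and
\[
\frac{\mathrm d}{\mathrm dt}S(x^2f_\varepsilon)=\iint K\,J[f]\,D\psi_\varepsilon .
\]
We have
\[
|J[f]-J[f_\varepsilon]|\le C\varepsilon\big[e^{-x}f(y)+e^{-y}f(x)+(e^{-x}+e^{-y})f(x+y)+e^{-x-y}\big].
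\]
So replacing $J[f]$ by $J[f_\varepsilon]$ changes the integral by at most $C\varepsilon\log(2/\varepsilon)(1+\|g\|_3)$. The inequality $(\alpha-\beta)\log(\alpha/\beta)\ge(\sqrt\alpha-\sqrt\beta)^2$ and Fatou's lemma give
\[
S(g(t))-S(g(s))\ge\int_s^t\!\!\iint K\big(\sqrt{P^+[f]}-\sqrt{P^-[f]}\big)^2
\]
for $0<s<t$, and by continuity for $s=0$.

If $S(g(1))=S(g_0)$, then for almost every $t\in(0,1)$ the function $u=f/(1+f)$ satisfies $u(x+y)=u(x)u(y)$ a.e. It is integrable, and $I=\int u>0$. Integration in $y$ gives $Iu(x)=\int_x^\infty u$, so $u=e^{-x/I}$. The energy determines $I$, and thus $g(t)=G$. Now let $t\to0$.
\end{proof}

\section{\textit{A priori} estimates on the moments and the mass}

In this section $k\ge3$ is an integer and $g$ is a solution in
\begin{equation}\label{regular}
C([0,T];X_k)\cap L^1(0,T;X_{k+5}).
\end{equation}
Then $Q[g]\in L^1(0,T;X_k)$, so $g$ is conservative and $M_k$ is absolutely continuous. We normalize $E=1$. The first lemma is a version, with explicit constants, of the propagation and creation of moments in \cite{AGT}.

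\begin{lemma}[Moments]\label{lem:moments}
We have $M_k(t)\le\max\{M_k(0),C_k\}$, and
\begin{equation}\label{moments}
M_k(t)\le C_k\big(1+t^{-(k-1)/5}\big),\qquad M_3(t)\le34+4t^{-2/5}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Delta} and Taylor's formula, $\Delta x^k\le\frac12b_k\,xy(x^k+y^k)$ for some constant $b_k$. Also $L^*x^k=-c_kz^{k+5}$, with $c_k=\frac1{30}-\frac4{(k+3)(k+4)(k+5)}>0$. Hence
\[
M_k'\le b_kM_{k+1}-c_kM_{k+5}.
\]
Put $Y=M_k^{2/(k-1)}$ and $Y_k=(b_k/c_k)^{1/2}$. Since $j\mapsto\log M_j$ is convex and $M_1=1$, we have $M_{k+1}\ge Y^{1/2}M_k$ and $M_{k+5}\ge Y^2M_{k+1}$. Wherever $Y\ge Y_k$, it follows that
\[
Y'\le-\frac{2c_k}{k-1}Y^{3/2}(Y^2-Y_k^2)\le-\frac{2c_k}{k-1}(Y-Y_k)^{7/2}.
\]
Therefore $Y\le\max\{Y(0),Y_k\}$ and $Y\le Y_k+(5c_kt/(k-1))^{-2/5}$.

For $k=3$ and $y\le x$,
\[
\Delta x^3=18x^3y^2+6xy^4=12xy(x^3+y^3)-6xy(x-y)^2(2x+y).
\]
So we may take $b_3=24$, while $c_3=3/140$. Finally, $Y_3=\sqrt{1120}<34$ and $(56/3)^{2/5}<4$.
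\end{proof}

The mass near the origin is measured by $\varphi_r(x)=\min\{1,r^2/x^2\}$.

\begin{theorem}[Uniform mass bound]\label{thm:mass}
For all $r>0$ and $0\le t\le T$,
\begin{align}
\int\varphi_r\,g(t)&\le\int\varphi_{r/(1+2rt)}\,g_0+13\min\{r,2r^2t\}+5r^2,\label{low}\\
N(t)&\le\int\varphi_{1/(6+2t)}\,g_0+4.71\ \le\ N(0)+4.71 .\label{mass}
\end{align}
\end{theorem}

\begin{proof}
For $\varphi=\varphi_\rho$ we have $\Phi=\min\{x^2,\rho^2\}$. Let $y\le x$. The bracket in \eqref{Delta} is nonpositive if $x\ge\rho$, and it is at most $2y^2=2y^2\varphi_\rho(x)$ if $x<\rho$. In both cases $\Delta\varphi_\rho\le-4xy\max\{\varphi_\rho(x),\varphi_\rho(y)\}$. Consequently
\[
\int\varphi_\rho B(g,g)\le-4\int x\varphi_\rho\,g .
\]
Since $\Phi\le\rho^2$, we also have $L^*\varphi_\rho\le\frac23\rho^2z^3$.

Now let $\rho(s)=(r^{-1}+2(t-s))^{-1}$ for $0\le s\le t$. Then $\rho'=2\rho^2$, so
\[
\partial_s\varphi_{\rho}=4\rho\,\varphi_\rho\mathbf 1_{\{x>\rho\}}\le4x\varphi_\rho .
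\]
The quadratic term absorbs this, and $\frac{\mathrm d}{\mathrm ds}\int\varphi_\rho g\le\frac23\rho^2M_3$. To obtain \eqref{low}, integrate in $s$ and use
\[
M_3\le38+4s^{-2/5}\mathbf 1_{\{s<1\}},\qquad\rho\le r,\qquad\int_0^t\rho^2\dd s\le\min\{r/2,r^2t\}.
\]
Next, $\max_{u\ge1}(1-u^{-2})/u=2/(3\sqrt3)<2/5$, so $1\le\varphi_r+2x/(5r)$. Taking $r=1/6$ gives \eqref{mass}, because $\frac{13}6+\frac5{36}+\frac{12}5<4.71$.
\end{proof}

By \eqref{scaling}, for arbitrary energy we have
\begin{equation}\label{scaled}
N(t)\le N(0)+4.71\,E^{3/4},\qquad M_3(t)\le34E^{3/2}+4Et^{-2/5}.
\end{equation}
The first bound is at most linear in the data. This is what allows us to integrate over all directions with no assumption beyond \eqref{data}.

\section{The Cauchy problem}

A pair $(f,n_c)$ is a \emph{solution of \eqref{sys}} on $[0,T)$ if the following conditions hold.
\begin{itemize}
\item[$\cdot$] The function $n_c$ is continuous and positive.
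\item[$\cdot$] The function $f$ is measurable and, for almost every $\sigma$, $x^2f(t,x\sigma)$ satisfies Definition \ref{def:ray} with $2\pi\kappa_0n_c^{-1}Q$ in place of $Q$.
\item[$\cdot$] For every $t$,
\begin{equation}\label{global}
n_c(t)+\int_{\RR^3}f(t)\dd p=n_0+\int_{\RR^3}f_0\dd p,\qquad\int_{\RR^3}|p|f(t)\dd p\le\int_{\RR^3}|p|f_0\dd p .
\end{equation}
\end{itemize}
The identity in \eqref{global} is the integrated form of the equation for $n_c$. The two are equivalent whenever $\cQ[f]\in L^1_{\rm loc}([0,T);L^1(\RR^3))$. By Lemma \ref{lem:energy}, this is always so for radial solutions.

\begin{theorem}[Well-posedness]\label{thm:main}
Let $f_0$ satisfy \eqref{data} and let $n_0>0$. There is a solution of \eqref{sys} on an interval $[0,T_*)$ of which every other solution is a restriction. It satisfies
\[
f\in C\big([0,T_*);L^1(\RR^3,(1+|p|)\dd p)\big).
\]
It conserves the energy $E(\sigma)$ of almost every ray, and hence the total energy and momentum. If $n_0\ge8\cN_\infty$, then $T_*=\infty$ and $\inf n_c>0$.
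\end{theorem}

We deduce this from the corresponding statement on one ray.

\begin{proposition}\label{prop:ray}
For every $0\le g_0\in X_1$, equation \eqref{ray} has a global conservative solution, which is unique on every time interval. It belongs to $C([0,\infty);X_1)\cap C^1((0,\infty);X_k)$ for all $k$. It satisfies \eqref{scaled}, and also \eqref{moments}--\eqref{mass} if $E=1$. Two such solutions with energies at most $\bar E$ satisfy
\begin{equation}\label{lip}
\sup_{t\le T}\|g(t)-\tilde g(t)\|_1\le C(T,\bar E)\,\|g_0-\tilde g_0\|_1 .
\end{equation}
\end{proposition}

\subsection{Lipschitz estimate}

We test with the sign of the difference, as in \cite{DB,AGT}. The weight is chosen to behave like $x-1$ at infinity, so that $L^*$ sends it to a function bounded above. The extra function $u$ in the lemma is needed only in Section 7.

\begin{lemma}\label{lem:lip}
Let $g,\tilde g$ be conservative solutions, let $u=u(x)\ge0$ be bounded with compact support, and put $v=g+\tilde g+u$. Then
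\begin{align*}
\|g(t)-\tilde g(t)-u\|_1&\le C\exp\Big(C\int_0^t\big(1+M_1\langle v\rangle+M_3\langle v\rangle\big)\dd s\Big)\\
&\qquad\times\Big(\|g_0-\tilde g_0-u\|_1+\int_0^t\|2B(\tilde g,u)+Q[u]\|_1\dd s\Big).
\end{align*}
\end{lemma}

\begin{proof}
The exponent is finite by Lemma \ref{lem:energy}. The difference $d=g-\tilde g-u$ satisfies, in $L^1(0,t;L^1)$,
\[
\partial_td=B(d,v)+Ld+2B(\tilde g,u)+Q[u].
\]
Let $w=x-1+2e^{-x}$. It is at least $\log2$ and is comparable to $1+x$. For $R\ge1$ let $w_R=\min\{x,R\}-1+2e^{-x}$, so that $0\le w_R\le w$. Multiply the equation by $w_R\operatorname{sign}d$ and integrate in $x$ and in time.

We have $L^*w_R\le\Pi_R-z^5/30+8z^2\le\Pi_R+C$. So the linear term contributes at most
\[
\int_0^t\!\!\int|d|\,L^*w_R\le\int_0^t\!\!\int\Pi_R\,v+C\int_0^t\|d\|_{L^1}.
\]
The first term on the right tends to zero as $R\to\infty$, by \eqref{flux} and the compact support of $u$. In the remaining terms of the identity, $w_R$ can be replaced by $w$ in the limit, by dominated convergence.

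Since $(x^2e^{-x})''\le2$, formula \eqref{Delta} gives $\Delta e^{-x}\le2xy$. Hence $\Delta w\le8xy$, and
\begin{align*}
\int w\operatorname{sign}(d)\,B(d,v)&\le\iint\big[\Delta w(x,y)+2a(y,x)w(y)\big]\,|d(x)|\,v(y)\\
&\le C\big(M_1\langle v\rangle+M_3\langle v\rangle\big)\int w|d| .
\end{align*}
Gronwall's lemma finishes the proof.
\end{proof}

\subsection{Solutions on a ray}

\begin{proof}[Proof of Proposition \ref{prop:ray}]
Lemma \ref{lem:lip} with $u=0$ gives uniqueness. For existence we treat $B$ as a term of lower order than $L$, as is done for coagulation with strong fragmentation \cite{BL}.

Suppose first that $0\ne g_0\in X_k$, with $k\ge3$. Let $\mu=x^5/30$ and $T\le1$. On the space \eqref{regular} use the norm
\[
[g]=\max\Big\{\sup_{t\le T}\|g\|_k,\ \int_0^T\|\mu g\|_k\dd t\Big\}.
\]
H\"older's inequality gives $\int_0^T\|g\|_{k+2}\le CT^{3/5}[g]$. Also
\[
\|\Lambda g\|_k\le\tfrac1{15}M_5\langle|g|\rangle+\tfrac1{84}M_{k+5}\langle|g|\rangle\le\tfrac12\|\mu g\|_k+C\|g\|_k .
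\]
For $g\ge0$, let $\Gamma g\ge0$ be the solution $h$ of
\[
\partial_th+\nu[g]h=x^2g*g+\Lambda g,\qquad h(0)=g_0 .
\]
Since $\nu[g]\ge\mu$, any solution of $\partial_th+\nu[g]h=q$ satisfies $[h]\le\|h(0)\|_k+\int_0^T\|q\|_k$. Apply this to $\Gamma g$ and to $\Gamma g-\Gamma\tilde g$. The source for the latter contains the additional term $-2\,\Gamma\tilde g\,A(g-\tilde g)$. If $[g],[\tilde g]\le\varrho:=4\|g_0\|_k$, then \eqref{bilinear} gives
\begin{align*}
[\Gamma g]&\le\big(\tfrac34+CT^{3/5}(1+\varrho)\big)\varrho,\\
[\Gamma g-\Gamma\tilde g]&\le\big(\tfrac12+CT^{3/5}(1+\varrho+[\Gamma\tilde g])\big)[g-\tilde g].
\end{align*}
Thus $\Gamma$ is a contraction of $\{g\ge0:[g]\le\varrho\}$ for some $T$ depending only on $k$ and $\varrho$. Its fixed point is a solution in the class \eqref{regular}. The estimates of Section 4 keep $\|g(t)\|_k$ bounded, so the solution is global.

For general $g_0$, choose compactly supported $g_0^n\ge0$ with the same energy and $g_0^n\to g_0$ in $X_1$. By uniqueness, the solutions $g^n$ lie in \eqref{regular} for every $k$. By Lemma \ref{lem:lip} and \eqref{scaled}, they converge in $C([0,T];X_1)$ for every $T$. By \eqref{moments} and interpolation, they also converge in $C([t_1,T];X_k)$ for all $t_1>0$ and all $k$. The limit therefore solves \eqref{ray} in $C^1((0,\infty);X_k)$ and inherits the estimates. Since $M_5\le C(1+t^{-4/5})$, the equation can be integrated down to $t=0$. Finally, \eqref{lip} follows from Lemma \ref{lem:lip} and \eqref{scaled}.
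\end{proof}

\subsection{The coupled system}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For almost every $\sigma$, the function $g_0^\sigma=x^2f_0(x\sigma)$ lies in $X_1$. Let $g^\sigma$ be the corresponding conservative solution. It depends measurably on $\sigma$ by \eqref{lip}. Define
\begin{equation}\label{F}
F(\tau,x\sigma)=x^{-2}g^\sigma(\tau,x),\qquad\cN(\tau)=\int_{\RR^3}F(\tau,p)\dd p .
\end{equation}
By \eqref{scaled}, $\sup_\tau\|g^\sigma(\tau)\|_1\le\|g_0^\sigma\|_1+4.71E(\sigma)^{3/4}$, which is integrable on $\Sp$. So $F$ is continuous with values in $L^1((1+|p|)\dd p)$, and
\begin{equation}\label{mass3d}
\cN(\tau)-\cN(0)\le4.71\int_{\Sp}E^{3/4}\dd\sigma=\frac{4.71}{c_*}\,\cN_\infty,\qquad\frac{4.71}{c_*}<8 .
\end{equation}
Let $\mathfrak n(\tau)=n_0+\cN(0)-\cN(\tau)$. Let $\tau_*$ be its first zero, with $\tau_*=\infty$ if there is none. Define $T_*$, and $\tau(t)<\tau_*$ for $t<T_*$, by
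\begin{equation}\label{clock}
2\pi\kappa_0T_*=\int_0^{\tau_*}\mathfrak n(s)\dd s,\qquad2\pi\kappa_0t=\int_0^{\tau(t)}\mathfrak n(s)\dd s .
\end{equation}
Then $f(t)=F(\tau(t))$ and $n_c(t)=\mathfrak n(\tau(t))$ form a solution. If $n_0\ge8\cN_\infty$, then $\inf\mathfrak n>0$ by \eqref{mass3d}, so $T_*=\infty$.

Conversely, let $(f,n_c)$ be any solution. In the time $\tau=2\pi\kappa_0\int_0^tn_c^{-1}$, almost every ray solves \eqref{ray}. The energy of each such ray is nondecreasing by \eqref{flux}, while the total energy does not exceed its initial value. Hence almost every ray is conservative, and $f=F(\tau)$. Then $n_c=\mathfrak n(\tau)$ by \eqref{global}. Positivity of $n_c$ forces $\tau<\tau_*$, and $\tau$ is given by \eqref{clock}.
\end{proof}

\section{Relaxation to equilibrium}

Let $g$ be a conservative solution of \eqref{ray} with $E=1$. Put $h=g-G$, $h_0=g_0-G$, and
\[
\cR(t)=\frac1{(1+t)^2}+\int\frac{g_0(x)}{(1+xt)^2}\dd x .
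\]
In this section $C$ denotes absolute constants.

\begin{theorem}[Sharp relaxation on a ray]\label{thm:relax}
The following statements hold.
\begin{itemize}
\item[\rm(i)] $\|h(t)\|_1\le C\,\cR(t)$ for all $t\ge0$.
\item[\rm(ii)] $\|h(t)-e^{-8xt}h_0\|_{L^1}=o(\cR(t))$ as $t\to\infty$.
\item[\rm(iii)] $\int_0^\infty\|(G-g(t))_+\|_{L^1}\dd t<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
If $g_0\sim x^{\alpha-1}$ at the origin with $0<\alpha<2$, then (ii) shows that $\|h(t)\|_{L^1}$ and $\cR(t)$ are both of exact order $t^{-\alpha}$. In particular, the best rate valid throughout the class of \cite{AGT}, where $g_0$ is bounded, is $t^{-1}$. The case $\int x^{-2}g_0<\infty$ gives exact order $t^{-2}$, as the next statement shows.
\end{remark}

\begin{corollary}\label{cor:3d}
Let $f_0$ satisfy \eqref{data} and let $F$ be given by \eqref{F}. Then $F(\tau)\to f_\infty$ in $L^1((1+|p|)\dd p)$, and $\|F(\tau)-f_\infty\|_{L^1}$ is bounded by the right side of \eqref{rate3d}. Suppose in addition that
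\begin{equation}\label{nice}
\operatorname*{ess\,inf}_{\Sp}E>0\quad\text{and}\quad\int_{\RR^3}|p|^{-2}f_0\dd p<\infty ,
\end{equation}
as is the case for every bounded radial $f_0\ne0$. Then
\begin{equation}\label{tail}
\lim_{\tau\to\infty}\tau^2\|F(\tau)-f_\infty\|_{L^1}=\lim_{\tau\to\infty}\tau^2\big(\cN_\infty-\cN(\tau)\big)=\frac1{64}\int_{\Sp}\frac{\theta}{E^2}\dd\sigma .
\end{equation}
\end{corollary}

\begin{proof}
Rescale (i) by \eqref{scaling} and integrate in $\sigma$. This gives \eqref{rate3d}. The convergence with weight $1+|p|$ follows from (i) by dominated convergence, using \eqref{scaled}.

On a ray with $E=1$ and $\int x^{-2}g_0<\infty$, we have $\cR=O(t^{-2})$ and $\int e^{-8xt}g_0=o(t^{-2})$. So (ii) gives $h(t)=-e^{-8xt}G+o(t^{-2})$ in $L^1$. Since $G\sim\theta x$ at the origin, $\int e^{-8xt}G\sim\theta/(8t)^2$. After rescaling, this is \eqref{tail} on each ray. By (i) and \eqref{nice}, the function $C(E^{-7/4}+E^{-2}\int x^{-2}g_0^\sigma)$ is an integrable majorant on $\Sp$.
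\end{proof}

\subsection{Uniform approach to equilibrium}

The function $\cR$ is continuous and decreases to zero, while $t^2\cR(t)$ increases. Since $\varphi_{1/t}\le4(1+xt)^{-2}$, estimates \eqref{low} and \eqref{mass} give
\begin{equation}\label{tight}
N(t)\le4\cR(t)+5,\qquad\int_0^rg(t)\le4\cR(t)+18r\quad(0<r\le1).
\end{equation}

\begin{lemma}\label{lem:uniform}
For every $\varepsilon>0$ there is $\delta\in(0,\frac14]$, independent of $g_0$, such that $\cR(t)\le\delta$ implies $\|h(t)\|_2\le\varepsilon$.
\end{lemma}

\begin{proof}
\textit{Step 1: translations.} Suppose $\cR(t_1)\le\frac14$. Then $t_1\ge1$, and for $t\ge t_1$ we have $N\le6$ and $M_k\le C_k$. Extend $g$, $\nu[g]$ and $\Lambda g$ evenly to $\RR$, so that $xg$ is odd. Then $x^2g*g=2x\,((xg)*g)$ on $\RR$. For $0<\eta\le\frac12$ write $g_\eta=g(\cdot+\eta)$ and $d=g_\eta-g$. By \eqref{gainloss},
\[
\partial_td+\nu[g]d=2x\,\big((xd)*g\big)+e,
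\]
where
\[
e=2\eta x\,(g_\eta*g)+2\eta\,(xg)_\eta*g+(\Lambda g)_\eta-\Lambda g-(\nu[g]_\eta-\nu[g])g_\eta .
\]
We have $\|e\|_{L^1(\RR)}\le C\eta$, because $\|(\Lambda g)'\|_{L^1}\le CM_4$ and $|\nu[g]'|\le C(1+x^4)$. Since $|x+y|+|x-y|=2\max\{|x|,|y|\}$,
\[
\int_\RR2|x|\,(|xd|*g)\dd x=\int_\RR|d(x)|\int_0^\infty4|x|\max\{|x|,y\}\,g(y)\dd y\dd x .
\]
The loss term dominates this. Indeed, for $x,y>0$,
\[
2a(x,y)-4x\max\{x,y\}=4y\min\{x,y\}\ge0 .
\]
If $x\ge r$, the last expression is at least $4ry-r^2$. For $r\le\frac12$, its integral against $g(y)$ is then at least $4r-6r^2\ge r$. Thus, for $\eta\le r\le\frac12$,
\[
\frac{\mathrm d}{\mathrm dt}\|d\|_{L^1(\RR)}\le-r\int_{|x|\ge r}|d|+C\eta\le-r\|d\|_{L^1(\RR)}+4r\int_0^{2r}g+C\eta .
\]
Using \eqref{tight}, we conclude that
\begin{equation}\label{transl}
\|d(t)\|_{L^1(\RR)}\le C\big(e^{-r(t-t_1)}+\cR(t_1)+r+\eta/r\big).
\end{equation}

\textit{Step 2: compactness.} Consider conservative solutions $g^n$ of energy $1$, with associated functions $\cR_n$, and times $t_n$ such that $\cR_n(t_n)\to0$. Then $t_n\to\infty$ and $\cR_n(t_n/2)\le4\cR_n(t_n)\to0$. By \eqref{transl} with $t_1=t_n/2$,
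\[
\limsup_{n\to\infty}\ \sup_{0<\eta\le r^2}\|g^n_\eta(t_n)-g^n(t_n)\|_{L^1(\RR)}\le Cr .
\]
Any finite set of $L^1$ functions is equicontinuous under translation, so the whole sequence is equicontinuous. It is also bounded in $X_3$. By the Kolmogorov--Riesz theorem, $(g^n(t_n))$ is relatively compact in $X_2$.

\textit{Step 3: the limit.} To prove the lemma, it suffices to show that every limit point of such a sequence is $G$. The entropy is nondecreasing and lies in $[0,S(G)]$. So there are $s_n\in[t_n/2,t_n-1]$ with
\[
S(g^n(s_n+1))-S(g^n(s_n))\to0 .
\]
Step 2 also applies at the times $s_n$. Along a subsequence, $g^n(s_n)\to\bar g_0$ in $X_2$. By \eqref{lip} and the continuity of $S$, the solution $\bar g$ starting from $\bar g_0$ has $S(\bar g(1))=S(\bar g_0)$. Lemma \ref{lem:H} gives $\bar g_0=G$. Thus $S(g^n(t_n))\ge S(g^n(s_n))\to S(G)$. Any limit of $g^n(t_n)$ has energy $1$ and maximal entropy, so it equals $G$.
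\end{proof}

\subsection{The linearized flow}

From now on $\nu=\nu[G]$. By \eqref{gainloss},
\begin{equation}\label{nu}
8x+x^5/30\le\nu\le8x+C(x^2+x^5).
\end{equation}
The derivative of $Q$ at $G$ is $\mathcal Lh=-\nu h+\int k(x,y)h(y)\dd y$, where
\begin{equation}\label{kernel}
k(x,y)=2x^2\big[G(x+y)+G(|x-y|)+(y-x)_+^2\big]-2G(x)a(x,y).
\end{equation}
We remove its zero mode by a term that vanishes on perturbations of zero energy. Define
\[
\cT h=\int k(x,y)h(y)\dd y-x^2e^{-x}\int yh(y)\dd y .
\]
Since $\int xh=0$, the difference $h=g-G$ solves
\begin{equation}\label{pert}
\partial_th+\nu h=\cT h+b,\qquad b=B(h,h)=x^2h*h-4h\int_0^x(x-y)^2h(y)\dd y .
\end{equation}
The following proposition is proved in the Appendix.

\begin{proposition}\label{prop:linear}
Whenever $\nu v\in X_2$,
\begin{equation}\label{Tbound}
\|(1+\nu^{-5/2})\cT v\|_2\le C\|\nu v\|_2 .
\end{equation}
For $q\in X_2$ and $T\le\infty$, the equation
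\[
v(t)=e^{-\nu t}q+\int_0^te^{-\nu(t-s)}\cT v(s)\dd s
\]
has exactly one solution $v(t)=U(t)q$ with $\nu v\in L^1(0,T;X_2)$. It satisfies
\begin{gather}
\int_0^\infty\|\nu U(t)q\|_2\dd t\le C\|q\|_2,\label{lin1}\\
\|U(t)q-e^{-\nu t}q\|_2\le C(1+t)^{-5/2}\|q\|_2+C(1+t)^{-1}\|e^{-2xt}q\|_2 .\label{lin2}
\end{gather}
\end{proposition}

Put $\|q\|_*=\|(1+x^{-2})q\|_2$. From \eqref{lin2}, \eqref{nu} and dominated convergence we obtain, whenever $\|q\|_*<\infty$,
\begin{equation}\label{lin3}
\|U(t)q\|_2\le C(1+t)^{-2}\|q\|_*\qquad\text{and}\qquad\|U(t)q\|_2=o(t^{-2}).
\end{equation}

\subsection{The nonlinear rate}

\begin{proof}[Proof of Theorem \ref{thm:relax}]
By \eqref{pert}, $|b|\le x^2\big(|h|*|h|+4\|h\|_{L^1}|h|\big)$. Hence
\begin{equation}\label{bbounds}
\|b\|_*\le C\|h\|_{L^1}\|h\|_4,\qquad\|(1+x^{-1})b\|_2\le C\|h\|_{L^1}\|\nu h\|_2 .
\end{equation}
For $t\ge t_0>0$ we have
\begin{equation}\label{duhamel}
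h(t)=U(t-t_0)h(t_0)+\int_{t_0}^tU(t-s)b(s)\dd s .
\end{equation}
Indeed, both sides solve the integrated form of \eqref{pert}, and the uniqueness in Proposition \ref{prop:linear} applies to their difference. Since $s^2\cR(s)$ increases, we also have
\begin{equation}\label{conv}
\int_1^t\frac{\cR(s)\dd s}{(1+t-s)^2}\le\cR(t)\int_1^t\Big(\frac1s+\frac1{1+t-s}\Big)^2\dd s\le4\cR(t).
\end{equation}

\textit{Proof of (i).} Let $\varepsilon\in(0,1)$, take $\delta$ from Lemma \ref{lem:uniform}, and define $t_0\ge1$ by $\cR(t_0)=\delta$. For $t\ge t_0$,
\[
\|h(t)\|_2\le\varepsilon,\qquad\|h(t)\|_4\le C\|h(t)\|_2^{1/2}\|h(t)\|_6^{1/2}\le C\varepsilon^{1/2},\qquad(t_0/t)^2\le\cR(t)/\delta .
\]
We claim that
\begin{equation}\label{claim}
\|U(t-t_0)h(t_0)\|_2\le C\cR(t)/\delta .
\end{equation}
For $t\le2t_0$ this holds because $U$ is bounded on $X_2$. For $t\ge2t_0$ we have $(1+x^2)e^{-2x(t-t_0)}\le Ce^{-xt/2}\le C\varphi_{1/t}$. By \eqref{lin2}, the left side of \eqref{claim} is then at most
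\[
Ct^{-5/2}+C\int e^{-xt/2}G+C\int\varphi_{1/t}\,g(t_0)\le Ct^{-2}+C\int\varphi_{1/t}\,g_0+Ct_0t^{-2}.
\]
The last step uses $G\le Cx$ and \eqref{low} with $r=1/t$. This proves \eqref{claim}.

Let $Z=\sup_{t_0\le t\le T}\|h(t)\|_2/\cR(t)$ for a finite $T$. Combining \eqref{lin3}--\eqref{claim} gives $Z\le C/\delta+C\varepsilon^{1/2}Z$. Fix an absolute $\varepsilon$ with $C\varepsilon^{1/2}\le\frac12$. Then $\delta$ is absolute, and $\|h(t)\|_2\le C\cR(t)$ for $t\ge t_0$. For $t\le t_0$ we have $\cR(t)\ge\delta$, so \eqref{tight} gives $\|h(t)\|_1\le4\cR(t)+C\le C\cR(t)$.

\textit{Proof of (ii).} Use \eqref{duhamel} with initial time $1$. Fix $s_1>1$. By \eqref{lin3} and dominated convergence, the part of the integral with $s\le s_1$ is $o(t^{-2})$. By (i), \eqref{bbounds} and \eqref{conv}, the rest has norm at most $C\cR(t)\sup_{s\ge s_1}\|h(s)\|_4$. This supremum tends to zero as $s_1\to\infty$. So the whole integral is $o(\cR(t))$.

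By \eqref{gainloss},
\[
\|x^{-2}(\partial_tg+8xg)\|_{L^1}\le C(N^2+M_3),
\]
which is integrable on $(0,1)$. The same bound holds for the stationary solution $G$. Hence $q=h(1)-e^{-8x}h_0$ satisfies $x^{-2}q\in L^1$. Since $q\in X_2$, we have $\|q\|_*<\infty$, and $U(t-1)q=o(t^{-2})$.

Finally, for $t\ge2$, \eqref{nu} gives
\[
0\le e^{-8xt}-e^{-\nu(t-1)-8x}\le Ct(x^2+x^5)e^{-8xt}\le Ct^{-1}e^{-xt}.
\]
Together with \eqref{lin2}, this yields
\[
\|U(t-1)(e^{-8x}h_0)-e^{-8xt}h_0\|_{L^1}\le Ct^{-5/2}\|h_0\|_{L^1}+Ct^{-1}\int e^{-xt}|h_0| .
\]
The last integral is at most $C\cR(t)$, and (ii) follows.

\textit{Proof of (iii).} Choose $t_0\ge1$ such that $\|h(t)\|_2\le\varepsilon$ for $t\ge t_0$. By \eqref{duhamel}, \eqref{lin1} and \eqref{bbounds},
\[
\int_{t_0}^T\|\nu h\|_2\dd t\le C\varepsilon+C\varepsilon\int_{t_0}^T\|\nu h\|_2\dd t .
\]
For small $\varepsilon$ this shows that $\int_{t_0}^\infty\|\nu h\|_2\dd t<\infty$. Since $h(t_0)\ge-G$, equation \eqref{pert} gives
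\[
(G-g(t))_+\le e^{-\nu(t-t_0)}G+\int_{t_0}^te^{-\nu(t-s)}\big(|\cT h|+|b|\big)\dd s .
\]
By \eqref{Tbound} and \eqref{bbounds}, the integral of the right side over $x>0$ and $t>t_0$ is at most $\int G/\nu+C\int_{t_0}^\infty\|\nu h\|_2\dd t$, which is finite.
\end{proof}

\section{The threshold for BEC stability}

The mass $\cN(\tau)$ in \eqref{F} depends on $f_0$ alone. Define
\[
n_*(f_0)=\sup_{\tau\ge0}\cN(\tau)-\cN(0).
\]

\begin{theorem}[BEC stability and depletion]\label{thm:bec}
Let $f_0\ne0$ satisfy \eqref{data}, and let $n_0>0$. Then
\begin{equation}\label{bounds}
\big(\cN_\infty-\cN(0)\big)_+\le n_*(f_0)<8\cN_\infty\le9\Big(\int_{\RR^3}|p|f_0\dd p\Big)^{3/4}.
\end{equation}
\begin{itemize}
\item[\rm(a)] If $n_0>n_*(f_0)$, then $T_*=\infty$ and $\inf n_c=n_0-n_*(f_0)$. As $t\to\infty$,
\[
f(t)\to f_\infty\ \text{ in }L^1((1+|p|)\dd p),\qquad n_c(t)\to n_\infty:=n_0+\cN(0)-\cN_\infty>0 .
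\]
Estimate \eqref{rate3d} holds, with $\tau\ge2\pi\kappa_0t/(n_0+\cN(0))$. Under \eqref{nice},
\[
n_c(t)-n_\infty\sim\|f(t)-f_\infty\|_{L^1}\sim\Big(\frac{n_\infty}{16\pi\kappa_0\,t}\Big)^2\int_{\Sp}\frac\theta{E^2}\dd\sigma .
\]
\item[\rm(b)] If $n_0<n_*(f_0)$, or if $f_0$ is radial and $n_0=n_*(f_0)$, then $T_*<\infty$ and $n_c(t)\to0$ as $t\to T_*$.
\end{itemize}
\end{theorem}

\begin{proof}
The three inequalities in \eqref{bounds} follow, in order, from Corollary \ref{cor:3d}, from \eqref{mass3d}, and from H\"older's inequality together with $8c_*(4\pi)^{1/4}<9$.

In case (a), $\inf\mathfrak n=n_0-n_*>0$, $\mathfrak n\le n_0+\cN(0)$, and $\mathfrak n(\tau)\to n_\infty$. So \eqref{clock} gives $T_*=\infty$, the stated lower bound on $\tau$, and $\tau(t)\sim2\pi\kappa_0t/n_\infty$. The rest is Corollary \ref{cor:3d}.

In case (b), the conclusion is immediate from \eqref{clock} if $\tau_*<\infty$. This covers $n_0<n_*$. Suppose that $f_0$ is radial, $n_0=n_*$ and $\tau_*=\infty$. Then the supremum of $\cN$ is not attained, so it equals $\cN_\infty$. Hence $\mathfrak n(\tau)=\cN_\infty-\cN(\tau)$. This tends to zero, and it is integrable by Theorem \ref{thm:relax}(iii). Thus $T_*<\infty$.
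\end{proof}

For nonradial data with $n_0=n_*(f_0)$, we have $\inf n_c=0$, and we claim nothing about $T_*$ beyond formula \eqref{clock}.

Equilibrium considerations suggest that the condensate should survive whenever the total mass $n_0+\cN(0)$ exceeds $\cN_\infty$. Our last result disproves this. It also shows that the condition $n_0\ge8\cN_\infty$ is optimal up to its numerical factor, even if the initial mass of the cloud is known.

\begin{theorem}[Sharpness]\label{thm:sharp}
Prescribe any positive values of $\int f_0\dd p$ and $\int|p|f_0\dd p$. Over the bounded, compactly supported radial data with these values,
\[
\cN_\infty\le\sup n_*(f_0)\le8\cN_\infty .
\]
In particular, every condensate of mass $n_0<\cN_\infty$ is depleted in finite time by one of these data.
\end{theorem}

\begin{proof}
Only the lower bound needs proof. Let $N$ and $E$ be the prescribed mass and energy of a ray. Take $R>E/N$. Let $\tilde g$ be the conservative solution starting from a bounded function $\tilde g_0\ge0$ with energy $E$ and support in $[R,2R]$. Its initial mass is $\tilde N\le E/R<N$.

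We put the missing mass near the origin, where it barely interacts. Let $u_\eta=(N-\tilde N)\eta^{-1}\mathbf 1_{(\eta,2\eta)}$. Solving a $2\times2$ linear system, we find $\alpha_\eta,\beta_\eta\to1$ as $\eta\to0$ such that $g_0^\eta=\alpha_\eta\tilde g_0+\beta_\eta u_\eta$ has mass $N$ and energy $E$. Then $\|g_0^\eta-\tilde g_0-u_\eta\|_1\to0$ and $\|Q[u_\eta]\|_1=O(\eta^2)$. Moreover,
\[
B(\tilde g,u_\eta)=\int u_\eta(y)\big[x^2\tilde g(x+y)+x^2\tilde g(|x-y|)-a(x,y)\tilde g(x)\big]\dd y-u_\eta A\tilde g .
\]
Here $|a(x,y)-2x^2|\le2y^2$, $A\tilde g\le C(x+x^2)$, and translations are continuous in $X_3$. Hence $B(\tilde g,u_\eta)\to0$ in $L^1(0,\tau;X_1)$ for each $\tau$. Lemma \ref{lem:lip} and \eqref{scaled} now give $\|g^\eta(\tau)-\tilde g(\tau)-u_\eta\|_1\to0$. For the data $f_0^\eta=|p|^{-2}g_0^\eta(|p|)$ this implies
\[
\liminf_{\eta\to0}n_*(f_0^\eta)\ge4\pi\Big(\int\tilde g(\tau)-\tilde N\Big).
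\]
As $\tau\to\infty$, the right side tends to $\cN_\infty-4\pi\tilde N$. Finally let $R\to\infty$.
\end{proof}

\section{Appendix: Proof of Proposition \ref{prop:linear}}

We split off a part of finite rank, in the spirit of the decompositions in \cite{Mo}, and reduce the problem to a matrix renewal equation. We use the Paley--Wiener theorem in the following form \cite[Chapter 2, Theorem 4.1]{GLS}. Write $\star$ for convolution in time on $(0,\infty)$ and a hat for the Laplace transform. If $H\in L^1(0,\infty;\mathbb C^{n\times n})$ and $\det(I-\hat H(z))\ne0$ for $\operatorname{Re}z\ge0$, then there is $H_1\in L^1(0,\infty;\mathbb C^{n\times n})$ such that, for locally integrable $\beta$, the unique locally integrable solution of $\alpha=\beta+H\star\alpha$ is $\alpha=\beta+H_1\star\beta$.

\medskip\noindent\textbf{Step 1 (the kernel).}
For $E=1$ we have $1/\theta>3/2$. So $G$ is smooth on $[0,\infty)$, with $G\le Cxe^{-3x/2}$ and $|G''|\le Ce^{-3x/2}$. For $x\ge y$, formula \eqref{kernel} becomes
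\[
k(x,y)=2x^2\big[G(x+y)+G(x-y)-2G(x)\big]-4y^2G(x).
\]
Use this when $y\le\min\{1,x\}$, and bound the terms of \eqref{kernel} separately otherwise. We get
\[
|k(x,y)|\le\begin{cases}Cxy\min\{x,y\}\,e^{-x},&y\le1,\\[2pt]
2x^2(y-x)_+^2+Cx^2e^{-|x-y|}+Cx^2ye^{-x},&y\ge1.\end{cases}
\]
Consider $\kappa_y=k(\cdot,y)/\big((1+y^2)\nu(y)\big)$. It is a continuous function of $y>0$ with values in $X_2$. Since $2\int_0^yx^4(y-x)^2\dd x=\frac47\cdot\frac{y^7}{30}$, the bounds above and \eqref{nu} give
\[
\lim_{y\to0}\|\kappa_y\|_2=0,\qquad\limsup_{y\to\infty}\|\kappa_y\|_2\le\tfrac47 .
\]
In particular $\cK u:=\cT(u/\nu)$ is bounded on $X_2$. For $x\le1$, the kernel of $\cT$ is at most $Cx^2\nu(y)$ in modulus, and $x^2\nu(x)^{-5/2}$ is integrable on $(0,1)$. This proves \eqref{Tbound}.

Approximate $\kappa_y$ uniformly by a step function on a large compact subinterval of $(0,\infty)$. This gives a decomposition
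\[
\cK u=\cK_0u+\sum_{i=1}^n\ell_i(u)\,e_i,\qquad\|\cK_0\|_{X_2\to X_2}\le\tfrac23,\qquad e_i\in X_2,\quad\ell_i\in X_2^* .
\]

\medskip\noindent\textbf{Step 2 (no unstable or neutral modes).}
Let $\operatorname{Re}z\ge0$. Suppose that a complex function with $|\varphi|\le C(1+x^2)$ satisfies
\begin{equation}\label{eigen}
\int\varphi(x)k(x,y)\dd x-\nu(y)\varphi(y)=z\varphi(y)+\gamma y\quad\text{a.e.},\qquad\gamma=\int x^2e^{-x}\varphi .
\end{equation}
We show that $\varphi=0$. Let $\bar f=G/x^2$ and $W=x^2\bar f(1+\bar f)$. The weight $W$ is bounded and decays exponentially. For $|\psi|\le C(1+x^2)$, the derivative of $J$ at $\bar f$ in the direction $\bar f(1+\bar f)\psi$ is $-P^+[\bar f]\,D\psi$. Lemma \ref{lem:forms} therefore gives the known Dirichlet form (see \cite[Section 2]{ET})
\[
\int\varphi\,\mathcal L(W\psi)=-\iint K\,P^+[\bar f]\,D\varphi\,D\psi .
\]
Take $\psi=\overline{\varphi-cx}$, with $c$ chosen so that $\int xW\psi=0$. Multiplying \eqref{eigen} by $W\psi$ and integrating yields
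\[
-\iint K\,P^+[\bar f]\,|D\varphi|^2=z\int W|\psi|^2 .
\]
Taking real parts, we find $D\varphi=0$ a.e. Integration in $y\in(0,1)$ shows that $\varphi$ has a continuous representative. That representative is additive, so $\varphi=c'x$. The left side of \eqref{eigen} now vanishes, because $\Delta x=0$ and $L^*x=0$. The right side is $c'(z+6)y$. Hence $c'=0$.

\medskip\noindent\textbf{Step 3 (inversion).}
Let $\mathcal Y_T=L^1(0,T;X_2)$, $T\le\infty$. The operator
\[
\cG u(t)=\int_0^t\nu e^{-\nu(t-s)}u(s)\dd s
\]
has norm at most $1$ on $\mathcal Y_T$. We claim that $I-\cG\cK$ is invertible on $\mathcal Y_T$, uniformly in $T$.

The operator $V=(I-\cG\cK_0)^{-1}$ has norm at most $3$, and it commutes with convolution by scalar functions of time. Put $V_i=V(\nu e^{-\nu t}e_i)\in\mathcal Y_\infty$ and $H_{ji}=\ell_j(V_i)\in L^1(0,\infty)$. The equation $u=u_0+\cG\cK u$ is equivalent to
\[
u=Vu_0+\sum_iV_i\star\alpha_i,\qquad\alpha=\big(\ell_j(Vu_0)\big)_j+H\star\alpha,
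\]
where $\alpha_i=\ell_i(u)$. So it suffices to check the Paley--Wiener condition.

Let $\operatorname{Re}z\ge0$, and let $m$ be multiplication by $\nu/(\nu+z)$, which has modulus at most $1$. Then $\hat H_{ji}(z)=\ell_j(Ze_i)$, where $Z=(I-m\cK_0)^{-1}m$ satisfies $Z=m+Z\cK_0m$. Suppose that $c=c\hat H(z)$ for a nonzero row vector $c$. The functional $\varphi=\sum_jc_j\ell_jZ$ satisfies $\varphi(e_i)=c_i$, so it is nonzero. Also
\[
\varphi=\Big(\sum_jc_j\ell_j+\varphi\cK_0\Big)m=\varphi\,\cK\,m .
\]
Represent $\varphi$ by a function bounded by $C(1+x^2)$. The last identity is then \eqref{eigen}, which contradicts Step 2. This proves the claim.

Taking $u_0=\nu e^{-\nu t}q$ and $u=\nu v$, we obtain the existence and uniqueness of $v=U(t)q$, together with \eqref{lin1}.

\medskip\noindent\textbf{Step 4 (decay).}
Fix $T<\infty$ and $0<\varepsilon\le1$, and let $\omega(t)=(1+\varepsilon(T-t))^{-5/2}$. For $s\le t\le T$,
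\[
0\le\frac{\omega(t)}{\omega(s)}-1\le(1+\varepsilon(t-s))^{5/2}-1\le C\varepsilon\big(1+(t-s)^{5/2}\big).
\]
With $u$ and $u_0$ as above,
\[
(I-\cG\cK)(\omega u)=\omega u_0+\int_0^t\nu e^{-\nu(t-s)}\Big(\frac{\omega(t)}{\omega(s)}-1\Big)\cK(\omega u)(s)\dd s .
\]
We have $\int_0^\infty\nu e^{-\nu t}(1+t^{5/2})\dd t\le C(1+\nu^{-5/2})$. By \eqref{Tbound}, the last term thus has $\mathcal Y_T$ norm at most $C\varepsilon\|\omega u\|_{\mathcal Y_T}$. For a small absolute $\varepsilon$, Step 3 gives $\|\omega u\|_{\mathcal Y_T}\le C\|\omega u_0\|_{\mathcal Y_T}$.

Since $e^{-\nu t}\le C(1+t)^{-5/2}(1+\nu^{-5/2})$, another use of \eqref{Tbound} gives
\[
\|U(T)q-e^{-\nu T}q\|_2\le C\int_0^T\frac{\|u(t)\|_2\dd t}{(1+T-t)^{5/2}}\le C\int_0^T\frac{\|\nu e^{-\nu t}q\|_2\dd t}{(1+T-t)^{5/2}} .
\]
The range $t\le T/2$ contributes at most $C(1+T)^{-5/2}\|q\|_2$. The range $t\ge T/2$ contributes at most $C\|\min\{1,\nu\}e^{-\nu T/2}q\|_2$. Finally,
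\[
\min\{1,\nu\}\,e^{-\nu T/2}\le C(1+T)^{-1}e^{-\nu T/4}\le C(1+T)^{-1}e^{-2xT}.
\]
This proves \eqref{lin2}.\qed

\begin{thebibliography}{99}

\bibitem{AGT} R. Alonso, I. M. Gamba and M.-B. Tran, The Cauchy problem and BEC stability for the quantum Boltzmann-Condensation system for bosons at very low temperature, arXiv:1609.07467.

\bibitem{Ar} L. Arkeryd, Stability in $L^1$ for the spatially homogeneous Boltzmann equation, \emph{Arch. Rational Mech. Anal.} 103 (1988), 151--167.

\bibitem{AN} L. Arkeryd and A. Nouri, Bose condensates in interaction with excitations: a kinetic model, \emph{Comm. Math. Phys.} 310 (2012), 765--788.

\bibitem{BL} J. Banasiak and W. Lamb, Analytic fragmentation semigroups and continuous coagulation-fragmentation equations with unbounded rates, \emph{J. Math. Anal. Appl.} 391 (2012), 312--322.

\bibitem{CE} E. Cort\'es and M. Escobedo, On a system of equations for the normal fluid-condensate interaction in a Bose gas, arXiv:1803.09964.

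\bibitem{CT} G. Craciun and M.-B. Tran, A reaction network approach to the convergence to equilibrium of quantum Boltzmann equations for Bose gases, arXiv:1608.05438.

\bibitem{DB} G. Di Blasio, Differentiability of spatially homogeneous solutions of the Boltzmann equation in the non Maxwellian case, \emph{Comm. Math. Phys.} 38 (1974), 331--340.

\bibitem{Ec} U. Eckern, Relaxation processes in a condensed Bose gas, \emph{J. Low Temp. Phys.} 54 (1984), 333--359.

\bibitem{Es} M. Escobedo, On the linearized system of equations for the condensate-normal fluid interaction at very low temperature, arXiv:2112.13788.

\bibitem{ET} M. Escobedo and M.-B. Tran, Convergence to equilibrium of a linearized quantum Boltzmann equation for bosons at very low temperature, arXiv:1412.0978.

\bibitem{GLS} G. Gripenberg, S.-O. Londen and O. Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

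\bibitem{KD} T. R. Kirkpatrick and J. R. Dorfman, Transport in a dilute but condensed nonideal Bose gas: kinetic equations, \emph{J. Low Temp. Phys.} 58 (1985), 301--331.

\bibitem{Lu} X. Lu, Conservation of energy, entropy identity, and local stability for the spatially homogeneous Boltzmann equation, \emph{J. Stat. Phys.} 96 (1999), 765--796.

\bibitem{MW} S. Mischler and B. Wennberg, On the spatially homogeneous Boltzmann equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999), 467--501.

\bibitem{Mo} C. Mouhot, Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials, \emph{Comm. Math. Phys.} 261 (2006), 629--672.

\bibitem{SoT} A. Soffer and M.-B. Tran, On the energy cascade of 3-wave kinetic equations: beyond Kolmogorov--Zakharov solutions, \emph{Comm. Math. Phys.} 376 (2020), 2229--2276.

\bibitem{StT} G. Staffilani and M.-B. Tran, Entropy structures and long-time relaxation for 3-wave kinetic equations, arXiv:2605.10788.

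\end{thebibliography}
\end{document}
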